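\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Coniveau filtrations with $\Z/m$ coefficients]{Sharp dimension bounds for coniveau filtrations with $\Z/m$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be the least prime factor of $m$. We prove that coniveau and strong coniveau can differ on the third mod $m$ cohomology group of a smooth projective complex variety of dimension $n$ if and only if $n\geq p+2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $n$ and let $A$ be an abelian group. The group $N^cH^l(X;A)$ of classes of coniveau $\geq c$ consists of the classes supported on a closed algebraic subset of codimension $\geq c$. It contains the group $\tilde N^cH^l(X;A)$ of classes of strong coniveau $\geq c$, which is generated by Gysin images from smooth projective varieties of dimension $\leq n-c$. Grothendieck asserted that the two groups are equal for finite $A$, and later withdrew the assertion; see the introduction of \cite{BO21}. Benoist and Ottem \cite{BO21} found the first examples where they differ, with $A=\Z$, and Yagita \cite{Ya} gave examples with $A=\Z/p^e$ for $e\geq2$. Kameko \cite{Ka} proved that $\tilde N^1H^3(X;\Z/2)\neq N^1H^3(X;\Z/2)$ for approximations of $B(PU(4)\times S^1)$ of dimension $\geq 11$, and left open the case of $\Z/p$ for odd $p$. We treat every modulus and determine exactly the dimensions in which such examples exist.

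\begin{theorem}\label{main}
Let $m\geq2$ and $c\geq1$, and let $p$ be the least prime factor of $m$.
\begin{itemize}
\item[{\rm(1)}] If $X$ is a smooth projective complex variety of dimension $n\leq c+p$, then $\tilde N^cH^{2c+1}(X;\Z/m)=N^cH^{2c+1}(X;\Z/m)$.
\item[{\rm(2)}] For every $n\geq c+p+1$, there is a smooth projective complex variety $X$ of dimension $n$ with $\tilde N^cH^{2c+1}(X;\Z/m)\neq N^cH^{2c+1}(X;\Z/m)$.
\end{itemize}
\end{theorem}

Thus the least dimension of an example in $H^3(X;\Z/p)$ is $p+2$. In particular, Kameko's theorem holds for a fourfold and for no threefold. The method also proves Grothendieck's assertion in all degrees for large primes.

\begin{theorem}\label{all}
Let $m$ and $p$ be as above. If $X$ is a smooth projective complex variety of dimension $n\leq p$, then $\tilde N^cH^l(X;\Z/m)=N^cH^l(X;\Z/m)$ for all $c$ and $l$.
\end{theorem}

To prove the equalities, we have to remove the ramification of a cyclic cover. We confine it to high codimension by the Godeaux--Serre construction, much as in \cite{KV}, and avoid it by moving Chern classes, as in Kleiman's smoothing of cycles \cite{Kl69}. The cancellation of branch divisors is modeled on the bordism of periodic maps \cite{CF}. Our examples are $\PP^{p-1}$-bundles over the product of a surface and a very general elliptic curve. The obstruction is a Steenrod operation on Chow groups, detected by the degeneration argument of Benoist and Ottem \cite{BO20}, which has its origins in work of Koll\'ar and Gabber.

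For odd $p$, we do not decide whether Theorem~\ref{all} holds for $n=p+1$. The question of \cite[\S7.1]{BO21} on the integral cohomology of threefolds is not settled here either.

Section~\ref{sec2} contains the moving argument, and Section~\ref{sec3} applies it in degree $2c+1$. Section~\ref{sec4} introduces the obstruction. Section~\ref{sec5} constructs the examples and completes the proofs of both theorems.

All schemes are over $\C$, and homology and cohomology are singular unless we say otherwise. We identify $\mu_m$ with $\Z/m$ and use Poincar\'e duality freely. Topological $K$-theory is written $KU$, and its connective cover is written $ku$.

\section{A sufficient condition for strong coniveau $\geq c$}\label{sec2}

In this section, we first collect some facts on relative $K$-theory. We then move relative Chern classes away from the ramification of a cover and deduce a criterion in terms of cycles. Throughout Sections~\ref{sec2} and \ref{sec3}, $m$ is a power of a prime $p$.

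\subsection{Relative $K$-theory}
Let $W$ be a projective variety, $\partial\subset W$ a closed subset, and $j\colon U\to W$ its complement. The group $H^*(W,\partial;\Z/m)=H_c^*(U;\Z/m)$ is a module over $H^*(U;\Z/m)$. We write $K$ for nonconnective algebraic $K$-theory and $KH$ for homotopy $K$-theory. For $M\geq1$, we use the following facts.
\begin{itemize}
\item[(K1)] $K_*(W;\Z/M)=KH_*(W;\Z/M)$. See \cite[IV.12]{We}.
\item[(K2)] The theory $KH(W,\partial)$ is represented by $j_!KGL_U$ \cite{Ci}. It is unchanged by blowing up a center in $\partial$, and the action of $K_0(W)$ on it factors through an action of $K_0(U)$.
\item[(K3)] There is a natural multiplicative map $KH\to KU$, because $KU$ satisfies cdh descent. On relative groups it commutes with multiplication by a line bundle on $U$, since such a bundle extends to a blow-up as in (K2).
\end{itemize}

\subsection{Moving Chern classes}

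\begin{proposition}\label{kleiman}
Let $W$ be a projective variety and $\Sigma$ a closed subset containing its singular locus. Let $\eta\in K_0(W)$ and $d>\dim\Sigma$. Then
\[ c_d(\eta)\in H^{2d}(W;\Z)\simeq H_c^{2d}(W-\Sigma;\Z) \]
is an integral combination of classes of projective subvarieties of $W-\Sigma$ of codimension $d$.
\end{proposition}

\begin{proof}
The class $c_d(\eta)$ is an integral polynomial in Chern classes of globally generated bundles. So it is a combination of classes $\phi^*[\Omega]$, where $\phi$ maps $W$ to a product of Grassmannians and $\Omega$ is a subvariety of codimension $d$. Replace $\Omega$ by a general translate. By \cite{Kl74}, $\phi^{-1}(\Omega)$ has codimension $d$ or is empty, and it misses $\Sigma$. The class $\phi^*[\Omega]$ is supported on this set, so it is a combination of the classes of its components.
\end{proof}

\begin{proposition}\label{moving}
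Let $V$ be a smooth projective variety, $\partial$ a nonempty proper closed subset, and $U=V-\partial$. Let $\beta=\beta_1\cdots\beta_q$ with $\beta_j\in H^1(U;\Z/m)$. There is a power $M\geq m$ of $p$ with the following property. Suppose that $\xi\in KU^0(V,\partial)$, that $i\geq1$, that $c_j(\xi)=0$ for $0<j<i$, and that the reduction of $\xi$ mod $M$ comes from $KH_0(V,\partial;\Z/M)$. Then the image of $\beta\cdot c_i(\xi)$ in $H^{2i+q}(V;\Z/m)$ has strong coniveau $\geq i$.
\end{proposition}

\begin{proof}
Put $v=\dim V$ and $G=\mu_m^q$. We may assume $i\leq v$. The $\beta_j$ define a $G$-torsor over $U$. Let $\tilde V\to V$ be a smooth projective equivariant compactification of it. Choose a power $r\geq(q+1)v$ of $p$. Let $R$ be the $(r+1)$-dimensional representation of $G$ which is the sum of $v$ copies of each of the $q$ coordinate characters and a trivial representation. Then $G$ acts freely on $\PP(R)$ outside a subset of codimension $\geq v$. Put
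\[ \pi\colon W=(\tilde V\times\PP(R))/G\longrightarrow V,\qquad U'=\pi^{-1}(U), \]
and let $\Sigma\subset W-U'$ be the image of the non-free locus. We have $\dim\Sigma\leq r$. The variety $W-\Sigma$ is smooth and $\pi^*\beta$ extends to it, because the torsor does.

The map $U'\to U$ is a $\PP^r$-bundle with a line bundle $\OO(1)$. The bundle $\OO(m)$ extends to a line bundle $\mathcal A$ on $W$, since $G$ has exponent $m$. The class $\OO(1)-1$ is nilpotent in $K_0(U')$. Hence the binomial series for the $m$-th root gives a power $M_0$ of $p$ and an integral polynomial $f$ with
\begin{equation}\label{root}
M_0\cdot\OO(1)=f(\mathcal A)\quad\text{in }K_0(U').
\end{equation}
Choose a power $M_1$ of $p$ such that $m$ divides $\binom{M_1}{j}$ for $1\leq j\leq\dim W$. Then the Chern classes mod $m$ of an element of $KU^0(W)$ depend only on that element mod $M_1$. We set $M=M_0M_1$.

Let $\xi_M\in KH_0(V,\partial;\Z/M)$ map to $\xi$ mod $M$. By (K1) and (K2), the product $\OO(1)\cdot\pi^*\xi_M$ defines an element $\eta_M\in K_0(W;\Z/M)$. Since $V$ is smooth, $K_0(V;\Z/M)=K_0(V)/M$. So \eqref{root} shows that $M_0\eta_M$ comes from $K_0(W)$. In other words, $M_0$ kills the Bockstein of $\eta_M$ in $K_{-1}(W)$. It follows that the reduction of $\eta_M$ mod $M_1$ comes from some $\eta\in K_0(W)$.

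Put $d=i+r$ and $h=c_1(\OO(1))$. By (K3), $c_d(\eta)$ is congruent mod $m$ to the image of
\[ c_d(\OO(1)\cdot\pi^*\xi)=\sum_{j=i}^d(-1)^{d-j}\binom{d-1}{j-1}\pi^*c_j(\xi)\,h^{d-j}\in H^{2d}_c(U';\Z). \]
The pushforward of this class to $U$ is $\pm\binom{i+r-1}{i-1}c_i(\xi)$. The binomial coefficient is prime to $p$, because $r$ is a power of $p$ and $i-1<r$.

Now apply Proposition~\ref{kleiman} to $\eta$, resolve the subvarieties that it provides, and multiply by $\pi^*\beta$. We find that a unit multiple of the image of $\beta\cdot c_i(\xi)$ is a combination of Gysin images of classes $\pi^*\beta|_Y$, where $Y\to W-\Sigma$ is a morphism from a smooth projective variety of dimension $v-i$.
\end{proof}

\subsection{A criterion in terms of cycles}
For a projective scheme $Z$ of dimension $k$, the localization sequence and Kummer theory give
\begin{equation}\label{gersten}
H_{2k-1}(Z;\Z/m)=\mathrm{Ker}\Big(\dv\colon\bigoplus_{D\subset Z,\ \dim D=k}\C(D)^*/m\longrightarrow Z_{k-1}(Z)/m\Big).
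\end{equation}
We write its elements as sums of pairs $(D,t)$. The pushforward of a pair is given by the norm, and is zero if the image of $D$ has dimension $<k$.

\begin{proposition}\label{criterion}
Let $2\leq k\leq p$ and let $V$ be a smooth projective variety of dimension $2k$. Let $L$ be a line bundle and $s$ a rational section of $L^m$ with divisor $B-B'$, where $B$ is smooth and connected, and $B'$ is effective and disjoint from $B$. Let $\beta$ be the class of the torsor of $m$-th roots of $s$. Let $\zeta=\sum n_aZ_a$ be a $k$-cycle and $C$ an irreducible curve. Suppose that $C$ and the $Z_a$ are disjoint from $B'$ and not contained in $B$, that $\deg L|_C=1$, and that $\zeta\cdot B=0$ as a cycle. Then the class of $\sum n_a(Z_a,\beta)$ in $H^{2k+1}(V;\Z/m)$ has strong coniveau $\geq k$.
\end{proposition}

\begin{proof}
Let $Z$ be the support of $\zeta$ and put $\partial=B\cup B'$. The Adams operation $\psi^r$ on $K_0$ with supports commutes with restriction to $B$. It acts by $r^j$ on the $j$-th graded piece of the filtration by codimension of support \cite{GS87}. Let $r$ be a primitive root mod $p$, and put
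\[ \theta=\prod_{j=k+1}^{2k-2}(\psi^r-r^j)\Big(\sum n_a[\OO_{Z_a}]\Big)\in K_0^Z(V). \]
The $k$-cycle of $\theta$ is $u\zeta$, where $u=\prod_j(r^k-r^j)$ is prime to $p$ because $k-2\leq p-2$. Since $\zeta\cdot B=0$, the restriction of $\sum n_a[\OO_{Z_a}]$ to $B$ is supported in codimension $\geq k+1$. Therefore $\theta|_B$ is the class of a zero-cycle, say of degree $e$.

Near $Z$ we have $L^m\simeq\OO(B)$. So the integer-valued polynomial $P(t)=\chi(\theta\cdot L^t)$ satisfies $P(t)-P(t-m)=e$. It is linear with slope $e/m$, and hence $m$ divides $e$. Add $C$ to $Z$ and subtract $(e/m)[\OO_C]$ from $\theta$, so that the zero-cycle has degree zero. Add to $Z$ also a smooth connected curve in $B$ through the support of the zero-cycle. The Jacobian of this curve is divisible, so $\theta|_B$ is now divisible by every integer in $K_0^{Z\cap B}(B)$.

Let $M$ be as in Proposition~\ref{moving}. For any power $M'\geq M$ of $p$, the class $\theta$ mod $M'$ lifts to $KH_0^Z(V,\partial;\Z/M')$. Take $M'$ such that $M'/M$ kills the $p$-primary torsion of the finitely generated group $KU^1_Z(V,\partial)$. Then the topological image of the lift, reduced mod $M$, comes from a class $\xi\in KU^0_Z(V,\partial)$.

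Since $\dim Z=k$ and $\dim(Z\cap B)\leq k-1$, the group $H^j_Z(V,\partial;\Z)$ vanishes for $j<2k$. Thus $c_j(\xi)=0$ for $0<j<k$. In $H^{2k}_Z(V;\Z)$ we have
\[ c_k(\xi)\equiv c_k(\theta)=(-1)^{k-1}(k-1)!\,u\,[\zeta]\pmod m. \]
By \eqref{gersten}, an element of $H^{2k+1}_Z(V;\Z/m)=H_{2k-1}(Z;\Z/m)$ is determined at the generic points of the $Z_a$. So the image of $\beta\cdot c_k(\xi)$ in this group is $\pm(k-1)!\,u\sum n_a(Z_a,\beta)$. The coefficient is prime to $p$, and Proposition~\ref{moving} gives the result.
\end{proof}

\section{Classes of degree $2c+1$}\label{sec3}

In this section, we bring an arbitrary class of degree $2c+1$ and coniveau $\geq c$ into the form required by Proposition~\ref{criterion}. We first make its branch divisors cancel as polarized varieties, and then glue along them.

\subsection{Pencils}
Let $\Psi$ be a projective scheme. Let $\mathcal F_d(\Psi)$ be the free abelian group on the isomorphism classes of morphisms $\Phi\to\Psi$, where $\Phi$ is smooth, connected and projective of dimension $d$. By a \emph{pencil} over $\Psi$ we mean a smooth projective scheme $D$ of pure dimension $d+1$ with morphisms $D\to\Psi$ and $t\colon D\to\PP^1$, such that $t$ is nonconstant on each component and the fibers $D_0$, $D_\infty$ have simple normal crossing support. Counting components with multiplicities, we put
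\[ b(D)=[D_0]-[D_\infty]\in\mathcal F_d(\Psi). \]
Replacing $t$ by $1/t$ changes the sign of $b(D)$.

\begin{proposition}\label{pencils}
For $d\leq p-1$, the kernel of $\mathcal F_d(\Psi)\to CH_d(\Psi)/m$ is generated by $m\mathcal F_d(\Psi)$ and the elements $b(D)$.
\end{proposition}

\begin{proof}
Let $\Gamma_*(\Psi)$ be the quotient of $\mathcal F_*(\Psi)$ by all $b(D)$. For a smooth $S\subset\Phi$ with normal bundle $\nu$, deformation to the normal cone gives
\begin{equation}\label{blowup}
[\Phi]=[\Bl_S\Phi]+[\PP(\nu\oplus\OO)]\quad\text{in }\Gamma_*(\Psi).
\end{equation}
If $\nu$ is a line bundle and $S$ is the zero section of $\Phi=\PP(\nu\oplus\OO)$, this says that $[\PP(\nu\oplus\OO)]=0$. Hence the double point relations hold in $\Gamma_*(\Psi)$. These relations present algebraic cobordism \cite{LP}, so $\Gamma_*(\Psi)$ is a quotient of $\Omega_*(\Psi)$.

By \cite{LM}, $\Omega_*(\mathrm{pt})$ is the Lazard ring $\mathbb L$, whose elements are determined by Chern numbers, and $\Omega_*(\Psi)\otimes_{\mathbb L}\Z=CH_*(\Psi)$. In degrees $\leq p-1$, the ring $\mathbb L\otimes\Z_{(p)}$ is generated by projective spaces. So it suffices to prove that $[\PP^e]=0$ in $\Gamma_*(\mathrm{pt})$ for $e\geq1$.

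We already know that every product with $\PP^1$ vanishes, so let $e\geq2$. Let $S\to\PP^1$ be the blow-up of $\PP^1\times\PP^1$ at a point over $0$, and let $R+R'$ be its fiber over $0$. Blow up $\PP^{e-1}\times S$ along $\mathrm{pt}\times R$. This pencil gives
\[ [\PP^{e-1}\times\PP^1]=[\Bl_{\mathrm{pt}}(\PP^{e-1})\times R]+[\Bl_{\mathrm{pt}}(\PP^{e-1}\times R')]+[\mathcal E], \]
where $\mathcal E$ is a $\PP^{e-1}$-bundle over $R\simeq\PP^1$. With \eqref{blowup}, we get $[\PP^e]=[\mathcal E]$. The Chern numbers of the projectivization of a rank $e$ bundle on $\PP^1$ are affine functions of its degree. They are unchanged by twisting, so they are constant. Therefore $[\mathcal E]=[\PP^{e-1}\times\PP^1]=0$.
\end{proof}

\subsection{Polarizations}
Define $\mathcal F^{\mathrm{pol}}_d(\Psi)$ in the same way from pairs $(\Phi\to\Psi,A)$, where $A$ is an ample line bundle on $\Phi$. A pencil $D$ with an ample bundle $A$ gives an element $b(D,A)$ of this group. Here it is enough that $A$ be ample on the fibers of $t$, since we may twist it by a power of $t^*\OO(1)$.

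\begin{proposition}\label{polarized}
Let $D$ be a pencil of dimension $k\leq p$ over a projective variety $X$. Suppose that the pushforward of the cycle $D_0-D_\infty$ lies in $mZ_{k-1}(X)$. After adding to $D$ components whose images in $X$ have dimension $<k$, there is an ample bundle $A$ on $D$ with $b(D,A)\in m\mathcal F_{k-1}^{\mathrm{pol}}(X)$.
\end{proposition}

\begin{proof}
Let $\Psi\subset X$ be the image of $D_0\cup D_\infty$. Let $\mathcal G$ be the quotient of $\mathcal F^{\mathrm{pol}}_{k-1}(\Psi)/m$ by the elements $b(D',A')$ for polarized pencils over $\Psi$. Put $e=m\,(k-1)!$. We claim that the class of $(\Phi,A^e)$ in $\mathcal G$ does not depend on the very ample bundle $A$.

Consider a smooth morphism $\rho\colon\Phi\to S$ of smooth projective schemes, an ample bundle $A_0$ on $\Phi$, and the function
\[ \phi(A)=(\Phi,A_0\otimes\rho^*A)\in\mathcal G \]
of a globally generated line bundle $A$ on $S$. Let $H\subset S$ be a smooth member of a base point free linear system. Blow up $\Phi\times\PP^1$ along $\rho^{-1}(H)\times0$, and let $P$ be the exceptional divisor. The bundle $A_0\otimes\rho^*(A(H))\otimes\OO(-P)$ is ample on all fibers over $\PP^1$. It gives
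\[ \Delta_H\phi(A):=\phi(A(H))-\phi(A)=(P,A_0'\otimes\rho^*A), \]
where $A_0'$ is ample and independent of $A$. This is a function of the same kind for $P\to H$. By induction on $\dim S$, all $(\dim S+1)$-fold differences of $\phi$ vanish. Taking $S=\Phi$, we obtain
\[ \phi(A(eH))-\phi(A)=\sum_{j=1}^{k-1}\binom ej\Delta_H^j\phi(A)=0, \]
because $m$ divides these binomial coefficients. Hence $(\Phi,A^e)=(\Phi,A^e\otimes A'^e)=(\Phi,A'^e)$ for very ample $A$ and $A'$, as claimed.

Thus $\Phi\mapsto(\Phi,A^e)$ defines a homomorphism $\mathcal F_{k-1}(\Psi)\to\mathcal G$, which kills $b(D')$ for every pencil $D'$ over $\Psi$. By hypothesis, $b(D)$ maps to zero in $CH_{k-1}(\Psi)/m$. Proposition~\ref{pencils} now gives $b(D,A^e)=0$ in $\mathcal G$ for any very ample $A$ on $D$. Since $\dim\Psi<k$, this is the assertion.
\end{proof}

\subsection{Gluing}
We use the following Bertini theorem of Kleiman and Altman \cite{KA}. Let $Z$ be a closed subscheme of a smooth projective variety of dimension $\geq v$. Suppose that for every $e$ the locus where $Z$ has embedding dimension $e$ has dimension $\leq v-e$. Then a general $v$-dimensional intersection of hypersurfaces of large degrees containing $Z$ is smooth.

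\begin{proposition}\label{positive}
Let $X$ be a smooth projective variety of dimension $c+k$, with $2\leq k\leq p$. Then $\tilde N^cH^{2c+1}(X;\Z/m)=N^cH^{2c+1}(X;\Z/m)$.
\end{proposition}

\begin{proof}
Let $\alpha\neq0$ have coniveau $\geq c$. By \eqref{gersten} and resolution of singularities, $\alpha$ is the pushforward of the pair $(D,t)$ for a pencil $D$ as in Proposition~\ref{polarized}. The components added there do not change $\alpha$, so we may assume its conclusion.

On $D$, put $L=t^*\OO(1)$. Let $s$ be a section of $L^m$ with divisor
\[ D_0+(m-1)D_\infty=\sum_an_a\Phi_a, \]
pulled back from $\PP^1$. Its torsor of $m$-th roots is that of $t$. For each isomorphism class $\Phi$ of polarized varieties over $X$ among the $\Phi_a$, the sum of the $n_a$ with $\Phi_a\simeq\Phi$ is a multiple $md_\Phi$ of $m$.

Let $H$ be the disjoint union of the varieties $\Phi\times\PP^1$, one for each class. On $\Phi\times\PP^1$, put $L=\OO_{\PP^1}(d_\Phi)$. Choose $s$ with a zero of order $n_a$ at a point $u_a\in\PP^1$ for each $\Phi_a\simeq\Phi$, the points $u_a$ being distinct. Identify $\Phi\times u_a$ with $\Phi_a$. Let $D'$ be the disjoint union of $D$ and $m-1$ copies of $H$. It contains $m$ copies of each $\Phi_a$.

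Next let $T_a=\Phi_a\times\PP^1$, with $L=\OO_{\PP^1}(1)$ and with $s$ vanishing simply on $m$ fibers. Glue these fibers to the $m$ copies of $\Phi_a$ in $D'$. The result is a proper scheme $Z$ over $X$ \cite{Fe}. The bundles $L$ and the sections $s$ glue. So do the given ample bundle on $D$ and the bundles $A\boxtimes\OO(1)$ on the other components. Hence $Z$ is projective. By construction, the cycle
\[ \zeta=[D']-\sum_an_a[T_a] \]
has zero intersection with the divisor of $s$.

At a point of $D'$ on exactly $h$ of the glued divisors, $Z$ is analytically a union of coordinate subspaces of $\C^k\times\C^h$. In coordinates $(x,w)$, these are $\{w=0\}$ and, for $1\leq j\leq h$, the subspaces $\{x_j=0,\ w_i=0\text{ for }i\neq j\}$. The embedding dimension there is $k+h$, and such points form a set of dimension at most $k-h$. If $h\geq1$, then $ds$ is nonzero on the Zariski tangent space, because $s$ vanishes simply on $T_a$.

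Embed $Z$ in a product of $X$ and two projective spaces to which $L$ extends. Then use $s$ to embed $Z$ in the projective completion $P$ of the total space of $L^m$. The tautological rational section of $L^m$ on $P$ extends $s$. Its divisor is $P_0-P_\infty$, the zero section minus the section at infinity, and $Z$ misses $P_\infty$.

Let $V\subset P$ be a general complete intersection of dimension $2k$ containing $Z$. It is smooth by the theorem recalled above. The divisor $B=V\cap P_0$ is connected. It is smooth away from $Z$ by Bertini's theorem, and along $Z$ because $ds\neq0$. Proposition~\ref{criterion} applies, with $C=\mathrm{pt}\times\PP^1\subset T_a$. The resulting class is a sum of Gysin images from $k$-dimensional varieties. Its pushforward to $X$ is $\alpha$, because the images of $H$ and of the $T_a$ have dimension $<k$.
\end{proof}

\section{A sufficient condition for strong coniveau $<1$}\label{sec4}

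In this section, we recall the relation between $N^1H^3$ and torsion cycles, and then derive an obstruction from a Steenrod operation. Now $m\geq2$ is arbitrary and $p$ is a prime factor of $m$.

\subsection{Torsion cycles}
Let $X$ be a smooth projective variety. Representing classes as in \eqref{gersten}, we have the well-known surjection
\[ \lambda\colon N^1H^3(X;\Z/m)\longrightarrow CH^2(X)[m],\qquad\sum(D_i,t_i)\longmapsto\frac1m\sum\dv(t_i). \]
It is well defined for the following reason. If $\sum(D_i,t_i)$ represents zero, then it is the residue of a class in $H^2(\C(X);\Z/m)$. By the Merkurjev--Suslin theorem \cite{MS}, it is then a sum of tame symbols and $m$-th powers. So its image is rationally equivalent to zero.

\subsection{The obstruction}
Let $S^1\colon CH^j(X)/p\to CH^{j+p-1}(X)/p$ be the first Steenrod operation on Chow groups \cite{Br}. It is a derivation, and $S^1(\Delta)=\Delta^p$ for a divisor class $\Delta$. For a morphism $f\colon Y\to X$ of smooth projective varieties and a divisor class $\Delta$ on $Y$, we have
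\begin{equation}\label{wu}
S^1(f_*\Delta)=f_*(\Delta^p+\Delta\cdot w_f),
\end{equation}
where $w_f$ is the sum of the $(p-1)$-th powers of the Chern roots of $f^*T_X-T_Y$.

\begin{proposition}\label{obstruction}
Let $X$ be a smooth projective variety of dimension $p+2$. Let $L$ be a divisor class whose degree on every curve is divisible by $p$, so that
\[ \psi(z)=\frac1p\deg(L\cdot S^1(z))\in\Z/p \]
is well defined for $z\in CH^2(X)$. If $mz=0$ and $\psi(z)\neq0$, then every $\alpha\in N^1H^3(X;\Z/m)$ with $\lambda(\alpha)=z$ has strong coniveau $<1$.
\end{proposition}

\begin{proof}
On a smooth projective variety $Y$, a class in $H^1(Y;\Z/m)$ is given by a rational function with divisor $m\Delta$. So if $\alpha$ has strong coniveau $\geq1$, then $z$ is a sum of classes $f_*\Delta$ with $\Delta$ torsion. By \eqref{wu}, $S^1(z)$ is then the reduction of a torsion $1$-cycle. Such a cycle has degree zero with respect to $L$, and so $\psi(z)=0$.
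\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{all}}\label{sec5}

In this section, we construct a surface, multiply it by a very general elliptic curve, and show that a projective bundle over the product satisfies the hypotheses of Proposition~\ref{obstruction}. The two theorems are proved at the end.

\subsection{A surface with a multiple fiber}

\begin{proposition}\label{surface}
There are a smooth projective surface $Y$, a fibration of $Y$ over a curve, and classes $y_1,y_2\in H^1(Y;\Z/p)$ with the following properties.
\begin{itemize}
\item[{\rm(1)}] One fiber is $pF$, where $F$ is a smooth curve with $\int_Fy_1y_2\neq0$.
\item[{\rm(2)}] Another fiber is $\sum n_a\ell_a$, where each $\ell_a$ is a smooth rational curve.
\item[{\rm(3)}] The product $y_1y_2$ is the mod $p$ class of a divisor $H$.
\end{itemize}
\end{proposition}

\begin{proof}
We adapt the classical construction of complete curves in the moduli space of curves \cite{HM}. Let $F$ be a curve of genus $2$, with classes $y_1,y_2\in H^1(F;\Z/p)$ such that $y_1y_2\neq0$. Let $C\to F$ be a connected \'etale cyclic cover of degree $p$, with group $\langle\sigma\rangle$. Its genus is $g=p+1\geq3$.

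Let $\mathcal M$ be the fine moduli space of curves of genus $g$ with symplectic level $p^2$ structure. The group $\mathrm{Sp}_{2g}(\Z/p^2)$ acts faithfully on $\mathcal M$ and acts on the universal curve. A level structure on $C$ gives a point $o\in\mathcal M$ and identifies $\sigma$ with an element fixing $o$. The pullbacks of the $y_i$ to $C$ become vectors $\bar y_i\in(\Z/p)^{2g}$, which are $\sigma$-invariant and orthogonal. They define classes on every curve of the universal family.

Let $\mathcal M^*$ be the normalization, in the function field of $\mathcal M$, of the closure of the Jacobian locus in the Satake compactification of level $p^2$. It is projective, and $\mathcal M^*-\mathcal M$ has codimension $\geq2$ because $g\geq3$. A family in $\mathcal M$ over a punctured disc has a stable limit. It tends to a zero-dimensional cusp exactly when all components of the limit are rational. In that case, the cusp determines the Lagrangian subspace of $(\Z/p)^{2g}$ consisting of the classes that kill the vanishing cycles; see \cite[Chapter V]{FC}. The symplectic group is transitive on Lagrangian subspaces. So there is a point $\kappa\in\mathcal M^*$ over such a cusp whose subspace contains $\bar y_1$ and $\bar y_2$. The same then holds for every $\sigma^j\kappa$.

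Blow up the points $\sigma^j\kappa$ and normalize. At $o$, make a weighted blow-up whose weights are congruent mod $p$ to the weights of $\sigma$ on the tangent space. Then $\sigma$ fixes the exceptional divisor over $o$ pointwise. Call the result $\mathcal M'$, and let $T'\subset\mathcal M'$ be the preimage of a general complete intersection curve in $\mathcal M'/\sigma$. This is a smooth connected curve on which $\sigma$ acts nontrivially. It meets every exceptional divisor, and all its points lie over $\mathcal M\cup\{\sigma^j\kappa\}$. Let $\mathcal C\to T'$ be the induced stable family. The quotient $Y_0=\mathcal C/\sigma\to T=T'/\sigma$ has a fiber $pF$ over some point $t_0$, and $Y_0$ is smooth along this fiber.

By proper base change, the $y_i$ extend from $F$ to the pullback of $Y_0$ to the henselization of $T$ at $t_0$. There $y_1y_2$ is a multiple of the class of a curve germ transverse to $F$. Hence the $y_i$ extend, with $y_1y_2$ the class of a divisor, over a connected \'etale neighborhood $(T_1^\circ,t_1)$ of $t_0$. They restrict to $\bar y_i$ on general fibers. Let $T_1$ be the smooth completion of $T_1^\circ$. Choose a finite cover $T_2\to T_1$, \'etale over $t_1$, whose ramification indices over $T_1-T_1^\circ$ are divisible by $p^2$. Let $Y$ be a resolution of $Y_0\times_TT_2$ with simple normal crossing fibers, which is an isomorphism near the fibers over $t_1$.

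We check that the $y_i$ extend to $Y$. Take a small disc $\Delta\subset T_2$ around a point over $T_1-T_1^\circ$. Factor its map to $T_1$ as $\Delta\to\Delta'\to T_1$, with both ramification indices divisible by $p$. The map $\Delta'\to T$ lifts to $T'$. The class $\bar y_i$ extends to a class $y_i'$ on the pullback of $\mathcal C$ to $\Delta'$, since it kills the vanishing cycles. Over the punctured disc, $y_i-y_i'$ comes from the base, and so it dies after pullback to $\Delta$. Thus $y_i$ is unramified over $\Delta$.

Now (1) holds. A fiber lying over the orbit of $\kappa$ gives (2). Finally, $y_1y_2$ vanishes on a dense Zariski open subset of $Y$, which gives (3).
\end{proof}

\subsection{Curves on the product with an elliptic curve}
The next statement is a form of the argument of Benoist and Ottem \cite[Proposition 2.1]{BO20}. We include the proof since they consider Enriques surfaces and $p=2$.

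\begin{proposition}\label{curves}
Let $Y$ be a smooth projective variety. There is an elliptic curve $E$ such that $\int_Cxy=0$ for every curve $C\subset E\times Y$ and all $x\in H^1(E;\Z/p)$, $y\in H^1(Y;\Z/p)$.
\end{proposition}

\begin{proof}
Let $\mathcal E\to S$ be the elliptic modular surface of level $p^2$. The relative Hilbert scheme of $\mathcal E\times Y\to S$ has countably many components. Let $E$ be a smooth fiber over a point outside the images of those components that do not dominate $S$. Then $C$ moves in a flat family over a smooth connected projective curve dominating $S$. The level structure extends $x$ to all smooth fibers, and $\int_Cxy$ is constant in the family.

There is a cusp whose vanishing cycle is killed by $x$. Near it, $x$ extends to the total space, so we may compute the integral on the limit cycle. The fiber of $\mathcal E$ over the cusp is a union of projective lines. Hence $x$ vanishes on every irreducible component of the limit cycle.
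\end{proof}

\subsection{The example}

\begin{proposition}\label{example}
There are $X$ and $L$ as in Proposition~\ref{obstruction} and a class $z\in CH^2(X)$ with $pz=0$ and $\psi(z)\neq0$.
\end{proposition}

\begin{proof}
Take $Y$ from Proposition~\ref{surface} and $E$ from Proposition~\ref{curves}. Choose $x_1,x_2\in H^1(E;\Z/p)$ such that $x_1x_2$ is the class of a point $P$. We omit pullbacks from the notation. The classes $u_i=x_i+y_i$ define a torsor $\tilde T\to E\times Y$ under $G=(\Z/p)^2$.

A cyclic permutation matrix and the diagonal matrix of the successive $p$-th roots of unity generate a Heisenberg group in $GL_p(\C)$. It is a central extension of $G$ by $\mu_p$, and its class is, up to sign, the product of the two coordinate classes. In particular $G$ acts on $\PP^{p-1}$. We put
\[ X=(\tilde T\times\PP^{p-1})/G. \]
This is a $\PP^{p-1}$-bundle over $E\times Y$, of dimension $p+2$. The bundle $\OO(p)$ descends to a divisor class $L_0$ on $X$, and $L_0^p$ is numerically trivial. Local lifts of the torsor to the Heisenberg group give local $p$-th roots of $L_0$. Therefore $L_0\equiv\epsilon u_1u_2$ in $H^2(X;\Z/p)$, where $\epsilon=\pm1$. Put $L=L_0-\epsilon(P+H)$. Then
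\begin{equation}\label{Lmodp}
L\equiv\epsilon(x_1y_2+y_1x_2)\quad\text{in }H^2(X;\Z/p).
\end{equation}
By Proposition~\ref{curves}, the degree of $L$ on every curve is divisible by $p$.

The Jacobian of the base of the fibration of $Y$ is divisible. So there is a divisor class $F'$, numerically equivalent to $F$, with $pF'=\sum n_a\ell_a$ in $\mathrm{Pic}(Y)$. Let $i_a\colon X_a\to X$ be the preimage of $E\times\ell_a$. The $y_i$ vanish on $\ell_a$. By \eqref{Lmodp} and the Kummer sequence, $i_a^*L=pM_a$ for some $M_a\in\mathrm{Pic}(X_a)$. Hence
\[ z=L\cdot F'-\sum n_a\,i_{a*}M_a \]
satisfies $pz=0$. By \eqref{wu}, $S^1(z)$ is the reduction of the $1$-cycle
\[ w=L^pF'+LF'^p-\sum n_a\,i_{a*}(M_a^p+M_a\ell_a^{p-1}). \]
Since $F^2=0$ and $M_a$ is numerically $L/p$, we obtain
\begin{equation}\label{degree}
L\cdot w=(1-p^{1-p})\,L^{p+1}F-\frac1p\sum n_aL^2\ell_a^p.
\end{equation}
In the expansion of $L^{p+1}F$, only one term is nonzero:
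\[ L^{p+1}F=\binom{p+1}2L_0^{p-1}(P+H)^2F=(p+1)\,p^p\,(H\cdot F). \]
If $p$ is odd, then $\ell_a^p=0$ because $Y$ is a surface. If $p=2$, then $L^2\ell_a^2=-4\epsilon(\ell_a\cdot\ell_a)$, and $\sum n_a(\ell_a\cdot\ell_a)\equiv(\sum n_a\ell_a)^2=0$ mod $2$. In both cases the last term of \eqref{degree} is divisible by $p^2$. We conclude that
\[ \psi(z)=(p^{p-1}-1)(p+1)(H\cdot F)=-\int_Fy_1y_2\neq0\quad\text{in }\Z/p.\qedhere \]
\end{proof}

\subsection{Proofs of the theorems}
The two filtrations agree if $l\leq2c$ or $n\leq l-c$, by \cite[Proposition 2.2]{BO21}. They are also compatible with the primary decomposition of $\Z/m$. So for the equalities we may assume that $m$ is a power of $p$ and that $2c<l<n+c$.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is now Proposition~\ref{positive}. For (2), Propositions~\ref{obstruction} and \ref{example} give a variety $X$ of dimension $p+2$ and a class $\alpha\in N^1H^3(X;\Z/m)$ of strong coniveau $<1$. Put $r=n-p-2\geq c-1$, and let $h$ be the hyperplane class of $\PP^r$. The class $\alpha h^{c-1}$ on $X\times\PP^r$ has coniveau $\geq c$. Suppose that it has strong coniveau $\geq c$. Cutting with $r-c+1$ general hyperplanes and projecting to $X$, we find that $\alpha$ has strong coniveau $\geq1$. This is a contradiction.
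\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Let $\alpha\in N^cH^l(X;\Z/m)$ with $c\geq1$. Put $q=l-2c$, $w=l-c$ and $i=w+1$. Then $3\leq i\leq n\leq p$, so $p$ is odd.

By the Beilinson--Lichtenbaum conjecture, proved by Rost and Voevodsky \cite{Vo}, and by the Bloch--Ogus description of the coniveau filtration \cite{BlO,Pa}, $\alpha$ comes from the motivic cohomology group $H^l(X,\Z/m(w))$. In the motivic spectral sequence converging to $K_*(X;\Z/m)$, the differentials from this group land in subquotients of $H^{l+2j+1}(X,\Z/m(w+j))$ for $j\geq1$. These groups vanish for $j\geq n-c$. For $j<n-c$ we have $j\leq p-2$. Adams operations show that the differential is killed by $r^w(r^j-1)$, with $r$ a primitive root mod $p$ \cite{GS99}, so it is zero. The motivic spectral sequence maps to the Atiyah--Hirzebruch spectral sequence \cite{FHW}. Thus there is an element $a\in K_q(X;\Z/m)$ whose topological class lifts to a class in $ku^l(X;\Z/m)$ with image $\alpha$.

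Let $Q\subset\PP^2$ be a smooth curve of degree $m$, and let $\beta_1\in H^1(\PP^2-Q;\Z/m)$ be given by the $m$-th root of its equation. The class of a line restricts to a multiple of $m$ in $K_0(Q)$, so it lifts to some $\omega\in KH_0(\PP^2,Q;\Z/m)$. Topologically, $\omega$ comes from $ku^2$, with an image $\bar\omega\in H^2(\PP^2,Q;\Z/m)$ that lifts the hyperplane class $h$. Write $\delta$ for Bockstein maps. Since $\delta\beta_1=\pm h$, we have $\int\beta_1\cdot\delta\bar\omega=\pm1$. Let $\tau\in KH_{-1}(\PP^1,\{0,\infty\})$ be the boundary of $(1,0)\in K_0(\{0,\infty\})$. It comes topologically from $ku^1$, and its image $\bar\tau$ generates $H^1_c(\C^*;\Z)$.

Put $V=X\times\PP^2\times(\PP^1)^{q-1}$, and let $\partial$ be the complement of $X\times(\PP^2-Q)\times(\C^*)^{q-1}$. Let $\beta_2,\dots,\beta_q$ be the Kummer classes of the coordinates of $(\C^*)^{q-1}$. Consider
\[ \xi=\delta(a\times\omega\times\tau\times\dots\times\tau)\in KH_0(V,\partial). \]
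Its topological class comes from a class in $ku^{2i}(V,\partial)$ whose image in cohomology is $\zeta=\delta(\alpha\times\bar\omega\times\bar\tau\times\dots\times\bar\tau)$. Hence $c_j(\xi)=0$ for $0<j<i$, and $c_i(\xi)=\pm(i-1)!\,\zeta$. As $i\leq p$, Proposition~\ref{moving} shows that the image of $\beta_1\cdots\beta_q\cdot\zeta$ in $H^*(V;\Z/m)$ is a sum of Gysin images from varieties of dimension $\dim V-i=n-c$. Its pushforward to $X$ is $\pm\alpha$. Therefore $\alpha$ has strong coniveau $\geq c$.
\end{proof}

\end{document}
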